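\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\B{\mathcal B}
\def\eps{\varepsilon}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Err}{Err}

\title{Optimal error terms and a criterion for mixing\\ via inducing with general return times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For maps that induce to a Gibbs--Markov map with a general return time, we compare the correlation function with the scalar renewal sequence of the return time. In infinite measure, and for every tail exponent $\beta\in(0,1]$, this gives a necessary and sufficient condition for mixing, which extends the strong renewal theorem of Caravenna and Doney to dynamical systems. For every $\beta\in(0,1)$ it also gives higher order asymptotics with optimal error terms. We apply the results to non-Markov interval maps with an indifferent fixed point.
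\end{abstract}

\section{Introduction}

Let $f:X\to X$ preserve an infinite measure $\mu_X$, and write $\Cor_n(v,w)=\int_X v\,w\circ f^n\,d\mu_X$. Suppose for the moment that the \emph{first} return map to some $Y\subset X$ has good spectral properties, and that the tail $t_n$ of the return time $\varphi$ is regularly varying with index $-\beta$. Melbourne and Terhesiu \cite{MT} extended the operator renewal theory of \cite{Sarig,G04} to this setting and proved mixing, that is, first order asymptotics of $\Cor_n$, for $\beta\in(1/2,1]$. For $\beta\le1/2$ mixing can fail, already for scalar renewal sequences \cite{GL,CD}. Gou\"ezel \cite{G11} showed that it holds under Doney's condition $t_{n-1}-t_n=O(t_n/n)$. In the scalar case the exact condition was found by Caravenna and Doney \cite{CD}. We know of no earlier counterpart of their theorem for operator renewal sequences.

Higher order asymptotics need an expansion of the tail. If $t_n=cn^{-\beta}+O(n^{-2\beta})$ and $\beta>1/2$, then \cite[Section 9]{MT} expands $\Cor_n$ in powers of $n^{\beta-1}$ with error $O(n^{-1/2})$. Terhesiu \cite{T15,T16} improved this under finer tail hypotheses. The best error we know of is that of \cite{T16}. It applies to the maps of \cite{LSV} for all $\beta\in(0,1)$ and is $O((\log n)^r/n)$, with $r=2$ for $\beta=1/2$ and $r=1$ otherwise.

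Bruin and Terhesiu \cite{BT} allowed $\varphi$ to be a \emph{general} return time such that $f^\varphi$ is Gibbs--Markov. They assumed $t_n=cn^{-\beta}+O(n^{-2\beta})$ with $\beta\in(1/2,1)$, together with a condition (H1) on the number of visits to $Y$ before time $\varphi$. Their main infinite measure result \cite[Theorem 4.3]{BT} is an expansion with error $O(n^{-(\beta-1/2)})$. Their finite measure result was developed further in \cite{BMT}.

We keep the setting and the observables of \cite{BT} and prove the following.
\begin{itemize}
\item Theorem~\ref{thm-comp} compares $\Cor_n(v,w)$ with $u_n\int v\int w$, where $u_n$ is the scalar renewal sequence of $\varphi$. It holds for all $\beta\in(0,1]$ and needs neither a tail expansion nor (H1).
\item Theorem~\ref{thm-mix} gives a necessary and sufficient condition for mixing in the same generality. For first returns it is exactly the condition of \cite{CD}.
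\item Theorem~\ref{thm-exp} gives the expansion for all $\beta\in(0,1)$. Under the hypotheses of \cite{BT} the error is $O(n^{-\beta})$. For first returns, and for general returns under a local form of (H1), it is $O(n^{-\min(1,2\beta)})$. For the maps of \cite{LSV} it is $O(1/n)$ for every $\beta$. Each of these bounds is optimal.
\end{itemize}
The underlying statements about operator renewal sequences hold in the abstract framework of \cite{MT}, so they need no Markov structure. Section~\ref{sec-AFN} treats the non-Markov interval maps of \cite{BT}. The appendix contains the lower bounds and shows that, for every $\beta<1$, mixing can fail if (H1) is simply dropped. We do not treat slowly varying tails ($\beta=0$).

The proofs use Gou\"ezel's decomposition of the transfer operator on a tower \cite{GPhD}, as \cite{BT} does. They also use three classical tools: a Schur complement identity, a partition of Littlewood--Paley type, and the localisation proof of Wiener's lemma. Wiener lemmas entered operator renewal theory in \cite{Sarig,G04}. Here we prove one that is uniform over all frequency scales and records how concentrated the law of $\varphi$ is at each scale.

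\medskip\noindent
{\bf Notation:} $x\ll y$ and $x=O(y)$ both mean $|x|\le Cy$, and $x\asymp y$ means $x\ll y\ll x$. The constant $C$ never depends on $n$, $v$ or $w$. For a sequence $(g_j)_{j\ge0}$ we write $g(z)=\sum_j g_jz^j$.

\section{The induced map and standing assumptions}\label{sec-frame}

Let $Y\subset X$, and let $\varphi:Y\to\N$ be a return time, not necessarily the first. We assume that $F=f^\varphi:Y\to Y$ preserves a probability measure $\mu_0$ and is Gibbs--Markov with full branches. Thus there is a countable generating partition $\alpha$ such that $\varphi$ is constant on each element and $F$ maps each element bijectively onto $Y$. Moreover, $\log\frac{d\mu_0}{d\mu_0\circ F}$ is Lipschitz on the elements, with a uniform constant, for the metric $\theta^{s(y,y')}$. Here $\theta\in(0,1)$ and $s$ is the separation time. We assume that the values of $\varphi$ have greatest common divisor $1$; this is implicit in \cite[(P2)]{BT}. Put
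\[
p_n=\mu_0(\varphi=n),\qquad t_n=\mu_0(\varphi>n),\qquad m(n)=\sum_{j=0}^{n-1}t_j,\qquad u_0=1,\quad u_n=\sum_{j=1}^np_ju_{n-j}.
\]

The \emph{reinduce time} is $\rho(y)=\#\{0\le i<\varphi(y):f^iy\in Y\}$. We always assume that $\int\rho\,d\mu_0<\infty$. As in \cite[(H2)]{BT}, we also assume that for $Y'\in\alpha$ and $0\le i<\varphi(Y')$, the set $f^iY'$ lies in $Y$ or is disjoint from $Y$.

The following hypotheses are imposed only where stated.
\begin{itemize}
\item[\bf(RV)] $t_n$ is regularly varying with index $-\beta$, where $\beta\in(0,1]$, and $\sum_nt_n=\infty$.
\item[\bf(H0)]
\begin{itemize}
\item[\bf a)] $t_n=O(n^{-\beta})$ with $\beta>1$.
\item[\bf b)] $t_n=cn^{-\beta}+O(n^{-2\beta})$ with $c>0$ and $\beta\in(0,1)$.
\item[\bf c)] b) holds, and $t_n=cn^{-\beta}+r_n+O(n^{-\beta'})$ with $\beta'>1$ and $r_n-r_{n+1}=O(n^{-2\beta-1})$.
\end{itemize}
\item[\bf(H1)] The sequence $M_n:=\max_{0\le k\le n}\,t_k^{-1}\int_{\{\varphi>k\}}\rho\,d\mu_0$ is bounded.
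\end{itemize}
Conditions (H0) a), (H0) b) and (H1) are those of \cite{BT}, except that $\beta\le1/2$ is now allowed. We put $\gamma_0=\min(1,2\beta)$ under (H0) b), and $\gamma_0=1$ if (H0) c) holds.

Note that $m(n)/n$ is non-increasing and $nt_n\le m(n)$. Under (RV), Karamata's theorem \cite{BGT} shows that $m$ is regularly varying with index $1-\beta$ and that $nt_n/m(n)\to1-\beta$.

\section{The tower over $F$ and the observables}\label{sec-tower}

The tower $\Delta=\{(y,i):0\le i<\varphi(y)\}$ carries the invariant measure $\mu_0\times\text{counting}$, and $\varphi$ is the first return time to its base. The image of this measure under $(y,i)\mapsto f^iy$ is the $f$-invariant measure $\mu_X$. Thus $\mu_X(Y)=\int\rho\,d\mu_0<\infty$.

Fix $\eps>0$ and define the weight $\omega(x)=(1+\min\{i\ge0:f^ix\in Y\})^{-1-\eps}$. The norms of \cite{BT} are
\[
\|w\|_\infty^*=\sup\frac{|w|}{\omega},\qquad
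\|v\|_\theta^*=\|v\|_\infty^*+\sup_{Y'\in\alpha}\ \sup_{y\ne y'\in Y'}\ \sup_{0\le i<\varphi(y)}\frac{|v(f^iy)-v(f^iy')|}{\omega(f^iy)\,\theta^{s(y,y')}}.
\]
We always take $\|v\|_\theta^*<\infty$ and $\|w\|_\infty^*<\infty$. The weight equals $1$ on $Y$ and is constant on each of the sets $f^iY'$, so $\|\omega\|_\theta^*=1$.

Three sequences record the times at which an orbit is close to $Y$ before time $\varphi$:
\[
a_n=\int_{\{\varphi>n\}}\omega\circ f^n\,d\mu_0,\qquad
b_n=\int_{\{\varphi>n\}}\omega\circ f^{\varphi-n}\,d\mu_0,\qquad
c_n=\int_Y\sum_{0<i<\varphi-n}\omega\circ f^i\ \omega\circ f^{i+n}\,d\mu_0 .
\]
We have $a_0=b_0=1$ and $\sum a_n=\sum b_n=\int\omega\,d\mu_X$. Since $\sum_{i<\varphi}\omega\circ f^i\ll\rho$,
\begin{equation}\label{eq-abc}
c_n+\sum_{j\ge n}(a_j+b_j)\ll\int_{\{\varphi>n\}}\rho\,d\mu_0\le M_nt_n .
\end{equation}
If $\varphi$ is the first return time, then for $n\ge1$,
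\begin{equation}\label{eq-first}
M_n=1,\qquad a_n=\sum_{i\ge1}(1+i)^{-1-\eps}p_{n+i},\qquad b_n+c_n\ll t_nn^{-1-\eps}.
\end{equation}

Under (H0) b), we use the following local form of (H1), with a parameter $\gamma\in[\beta,1]$.
\begin{itemize}
\item[\bf(H1)$_\gamma$] (H1) holds, and $c_n+\sum_{j=n}^{n+k}(a_j+b_j)\ll n^{-\gamma}+kn^{-\beta-1}$ for all $n,k\ge1$.
\end{itemize}
By \eqref{eq-abc}, (H1)$_\beta$ is the same as (H1). Also, (H0) b) or c) gives
\begin{equation}\label{eq-ploc}
\sum_{j=n}^{n+k}p_j\ll n^{-\gamma_0}+kn^{-\beta-1}\qquad(n,k\ge1).
\end{equation}
So by \eqref{eq-first}, first return times satisfy (H1)$_{\gamma_0}$.

\section{Results for the map $f$}\label{sec-results}

For a non-negative summable sequence $q$, define
\[
\Omega_n(q;k)=\sup_{l\ge1}\sum_{j=l}^{l+k-1}\min(1,j/n)^2q_j,\qquad
E_n(q)=\frac1n+\sum_{k\ge1}\frac{t_k}{m(k)^2}\,\Omega_n(q;k).
\]
Roughly, $\Omega_n(q;k)$ is the largest mass that $q$ gives to an interval of length $k$ beyond $n$. The weights in $E_n$ are summable, because
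\begin{equation}\label{eq-weights}
\frac{t_k}{m(k)^2}\asymp\frac1{m(k)}-\frac1{m(k+1)}.
\end{equation}
Let $\Err_n$ be the least number such that, for all $v$ and $w$,
\[
\Big|\Cor_n(v,w)-u_n\int v\,d\mu_X\int w\,d\mu_X\Big|\le\Err_n\|v\|_\theta^*\|w\|_\infty^* .
\]

\begin{thm}[comparison]\label{thm-comp}
Under (RV), $\ \Err_n\ll c_n+E_n(a+b)+M_nE_n(p)$. In particular:
\begin{itemize}
\item[(a)] $\Err_n\ll M_n(t_n+1/n)$;
\item[(b)] if (H1) holds, $p_n+a_n+b_n\ll t_n/n$ and $c_n\ll1/n$, then $\Err_n\ll1/n$.
\end{itemize}
\end{thm}

Put $D_\beta=1/(\Gamma(\beta)\Gamma(2-\beta))$.

\begin{thm}[criterion for mixing]\label{thm-mix}
Assume (RV). Then
\[
\lim_{n\to\infty}m(n)\Cor_n(v,w)=D_\beta\int v\,d\mu_X\int w\,d\mu_X\qquad\text{for all }v,w
\]
if and only if both of the following hold:
\begin{align}
&\lim_{\delta\to0}\limsup_{n\to\infty}\ m(n)\sum_{1\le k\le\delta n}\frac{k\,p_{n-k}}{m(k)^2}=0,\label{eq-CD}\\
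&\lim_{\delta\to0}\limsup_{n\to\infty}\ m(n)\Big(c_n+\sum_{1\le k\le\delta n}\frac{a_{n-k}+b_{n-k}}{m(k)}\Big)=0.\label{eq-K}
\end{align}
Condition \eqref{eq-CD} is automatic for $\beta>1/2$. If $\varphi$ is the first return time, then \eqref{eq-CD} implies \eqref{eq-K}.
\end{thm}

Under (H0) b), for integers $j\ge0$ with $(j+1)(1-\beta)<1$, put
\[
d_j=\frac{(-c_H)^j}{(c\,\Gamma(1-\beta))^{j+1}\,\Gamma(\beta-j(1-\beta))},\qquad
\widetilde u_n=\sum_{j:\,(j+1)(1-\beta)<1}d_j\,n^{(j+1)(\beta-1)}.
\]
For $\beta\le1/2$ only $d_0=\sin(\pi\beta)/(\pi c)$ occurs. For $\beta>1/2$, the constant is $c_H=\lim_n\big(m(n)-cn^{1-\beta}/(1-\beta)\big)$.

\begin{thm}[higher order asymptotics]\label{thm-exp}
Assume (H0) b) and (H1)$_\gamma$. Then
\[
\Cor_n(v,w)=\widetilde u_n\int v\,d\mu_X\int w\,d\mu_X+O\big(n^{-\min(\gamma,\gamma_0)}\|v\|_\theta^*\|w\|_\infty^*\big).
\]
In particular, the error is $O(n^{-\beta})$ under (H1). For first return times it is $O(n^{-\min(1,2\beta)})$, and it is $O(1/n)$ if (H0) c) also holds.
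\end{thm}

The appendix shows that these three rates, and both bounds (a) and (b) of Theorem~\ref{thm-comp}, cannot be improved in general.

\begin{remark}
For the maps of \cite{LSV} with $\beta\in(0,1)$, take the first return to $Y=(1/2,1]$. The density of $\mu_0$ is Lipschitz. The set $\{\varphi=n\}$ is an interval of length $\mathrm{const}\cdot n^{-\beta-1}(1+O(n^{-1}\log n))$ within distance $O(n^{-\beta})$ of $1/2$. Hence $p_n=c\beta n^{-\beta-1}+O(n^{-2\beta-1})$, and (H0) c) holds. So on $Y$ the logarithmic factors in \cite{T16} can be removed.
\end{remark}

The last result is a small addition to \cite{G04,BMT}. Together with Theorem~\ref{thm-comp}(a), it shows that (H1) and $t_n\sim cn^{-\beta}$ give $\Err_n\ll n^{-\beta}$ for every $\beta>0$.

\begin{prop}[finite measure]\label{prop-fin}
Under (H0) a) and (H1), $\Err_n\ll n^{-\beta}$.
\end{prop}

\section{Renewal operators on the tower}\label{sec-op}

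Let $\B$ be the space of Lipschitz functions on $Y$, and let $R$ be the transfer operator of $(F,\mu_0)$. Put $R_ng=R(1_{\{\varphi=n\}}g)$ and $Pg=\int g\,d\mu_0$. The following facts are standard \cite{Sarig,MT}.
\begin{itemize}
\item[\bf(P1)] $\B$ contains the constants and embeds continuously in $L^\infty(\mu_0)$. The eigenvalue $1$ of $R$ is simple and isolated, with spectral projection $P$.
\item[\bf(P2)] $I-R(z)$ is invertible for $|z|\le1$, $z\ne1$.
\item[\bf(P3)] $\|R_n\|\ll p_n$.
\end{itemize}
The renewal operators $T_n$ are defined by $T(z)=(I-R(z))^{-1}$, just as $u(z)=(1-p(z))^{-1}$.

Let $\|v\|_\theta^*\le1$ and $\|w\|_\infty^*\le1$. Following \cite{GPhD,BT}, put
\begin{gather*}
A_jg=\int_{\{\varphi>j\}}g\ w\circ f^j\,d\mu_0,\qquad B_0=v|_Y,\qquad B_k=R\big(1_{\{\varphi>k\}}\,v\circ f^{\varphi-k}\big)\quad(k\ge1),\\
C_n=\int_Y\sum_{0<i<\varphi-n}v\circ f^i\ w\circ f^{i+n}\,d\mu_0 .
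\end{gather*}
Splitting an orbit in $\Delta$ at its first and last visits to the base gives
\begin{equation}\label{eq-dec}
\Cor_n(v,w)=C_n+\sum_{i+j+k=n}A_iT_jB_k=C_n+\sum_{j=0}^nG_j(T_{n-j}).
\end{equation}
Here $G_j(Z)=\sum_{i+k=j}A_iZB_k$ is a linear functional of the operator $Z$.

Clearly $\|A_j\|\le a_j$ and $|C_n|\le c_n$. By bounded distortion, a branch $Y'\in\alpha$ contributes $O(\mu_0(Y')\,\omega(f^{\varphi-k}Y'))$ to the norm of $B_k$, so $\|B_k\|\ll b_k$. Also $\sum_jA_j1=\int w\,d\mu_X$ and $\sum_k\int B_k\,d\mu_0=\int v\,d\mu_X$. Hence
\begin{equation}\label{eq-G}
\|G_j\|\ll(a*b)_j,\qquad G(1)(P)=\int v\,d\mu_X\int w\,d\mu_X .
\end{equation}

For a summable sequence $g$, write
\[
S^g(z)=\frac{g(1)-g(z)}{1-z}=\sum_{l\ge0}z^l\sum_{j>l}g_j .
\]
Put $S=S^R$ and $W=(1-z)T$. Note that $S^p=t$ and $(1-z)u=1/t$, where $t=t(z)$. Let $Q$ be the inverse of $I-R$ on $\ker P$, extended by $Q1=0$.

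\begin{lemma}\label{lem-id}
For $|z|<1$, with $V=(I-PS/t)Q$,
\[
T-uP=V(I-SW),\qquad \big(I+(1-z)VS\big)W=P/t+(1-z)V .
\]
\end{lemma}

\begin{proof}
Let $D=R(z)-R=-(1-z)S$, so that $(I-R)T=I+DT$. Applying $Q$ gives $(I-P)T=Q(I+DT)$. Applying $P$, and using $PDP=(p(z)-1)P$, gives
\[
(1-p(z))PT=P+PD(I-P)T=P+PDQ(I+DT).
\]
Hence $T=uP+(I+uPD)Q(I+DT)$, which is the first identity. Multiplying it by $1-z$ gives the second.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

\subsection{Previous ingredients}

\begin{lemma}[{\cite{G04}; see \cite[Lemma 4.3(c)]{BMT}}]\label{lem-Gou}
Under (H0) a), the coefficients of $W(z)$ are $O(n^{-\beta})$ in norm. The same holds for $1/t(z)$, which is the Bernoulli case.
\end{lemma}

\begin{lemma}[{\cite[Theorems 2.1 and 2.3(b)]{MT}}]\label{lem-MT}
Assume (P1)--(P3) and (RV). If $\beta>1/2$, then $m(n)T_n\to D_\beta P$ in norm. For every $\beta\in(0,1]$ and $0\le g\in\B$, we have $\liminf_nm(n)T_ng\ge D_\beta\int g\,d\mu_0$ pointwise.
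\end{lemma}

\begin{lemma}[{\cite[Theorem 1.4]{CD}}]\label{lem-CD}
Assume (RV) with $\beta\le1/2$. Then $m(n)u_n\to D_\beta$ if and only if \eqref{eq-CD} holds.
\end{lemma}

\subsection{New ingredients}

The next three propositions use only (P1)--(P3) and the stated tail hypothesis. They are proved in Sections~\ref{sec-comp} and~\ref{sec-rest}. Write
\[
m_q(k)=\sum_j\min(j,k)\,q_j=\sum_{i=0}^{k-1}\sum_{j>i}q_j,
\]
so that $m_p=m$.

\begin{prop}\label{prop-comp}
Assume (RV).
\begin{itemize}
\item[(a)] $\|T_n-u_nP\|\ll E_n(p)$.
\item[(b)] Let $G_j$ be linear functionals on the operators on $\B$, with $\|G_j\|\le q_j$. Suppose that $m_q(k)\le Mm(k)$ for $1\le k\le n$. Then, uniformly in $G$, $q$ and $M$,
\[
\sum_{j=0}^nG_j(T_{n-j})-G(1)(T_n)\ll E_n(q)+ME_n(p).
\]
\end{itemize}
\end{prop}

\begin{prop}\label{prop-SRT}
Under (RV) the following are equivalent:
\begin{itemize}
\item[(i)] $m(n)T_n\to D_\beta P$ in norm;
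\item[(ii)] $m(n)\int T_n1\,d\mu_0\to D_\beta$;
\item[(iii)] condition \eqref{eq-CD}.
\end{itemize}
All three hold if $\beta>1/2$.
\end{prop}

\begin{prop}\label{prop-exp}
Under (H0) b), $u_n=\widetilde u_n+O(n^{-\gamma_0})$ and $\|T_n-\widetilde u_nP\|\ll n^{-\gamma_0}$.
\end{prop}

We also need elementary bounds on $E_n$.

\begin{lemma}\label{lem-E}
Assume (RV), and suppose that $\sum_{j>i}q_j\le Mt_i$ for $0\le i\le n$.
\begin{itemize}
\item[(a)] $E_n(q)\ll1/n+Mt_n$, and the terms of $E_n(q)$ with $k>n$ contribute $O(M/n)$.
\end{itemize}
Suppose further that $M$ does not depend on $n$.
\begin{itemize}
\item[(b)] If $q_j\ll t_j/j$, then $E_n(q)\ll1/n$.
\item[(c)] Assume (H0) b), and that $\sum_{j=l}^{l+k}q_j\ll l^{-\gamma}+kl^{-\beta-1}$ for all $l,k\ge1$, where $0<\gamma\le1$. Then $\Omega_n(q;k)\ll n^{-\gamma}+kn^{-\beta-1}$ and $E_n(q)\ll n^{-\gamma}$.
\end{itemize}
\end{lemma}

\begin{proof}
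(a) Summation by parts and Karamata's theorem give
\[
\Omega_n(q;k)\ll Mn^{-2}\sum_{i<n}(i+1)t_i\ll Mt_n .
\]
Now use \eqref{eq-weights} and $t_n/m(n)\le1/n$.

(b) Since $jt_j\le m(j)$, we have $\Omega_n(q;k)\ll km(n)/n^2$. So the terms with $k\le n$ contribute $\ll m(n)n^{-2}\sum_{k\le n}1/m(k)\ll1/n$.

(c) Suppose that an interval of length $k$ meets $[2^i,2^{i+1})$ in $k_i$ points. Its weighted mass is
\[
\ll\sum_i\min(1,2^i/n)^2\big(2^{-i\gamma}+k_i2^{-i(\beta+1)}\big)\ll n^{-\gamma}+kn^{-\beta-1}.
\]
Sum this over $k\le n$ against $t_k/m(k)^2\asymp k^{\beta-2}$, and use (a) for $k>n$.
\end{proof}

\subsection{Proofs of the results in Section~\ref{sec-results}}

\begin{proof}[Proof of Theorem~\ref{thm-comp}]
Let $q=a*b$. The functions $j\mapsto\min(j,k)$ and $j\mapsto\min(1,j/n)$ are subadditive, and $a,b$ are summable. Hence $\Omega_n(q;k)\ll\Omega_n(a+b;k)$. For the same reason, and by \eqref{eq-abc}, $m_q(k)\ll m_{a+b}(k)\ll M_nm(k)$ for $k\le n$. The first claim now follows from \eqref{eq-dec}, \eqref{eq-G} and Proposition~\ref{prop-comp}. Parts (a) and (b) follow from \eqref{eq-abc} and Lemma~\ref{lem-E}.
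\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-mix}]
\emph{Sufficiency.} Suppose that $m(n)y_n\to y$ in a Banach space, and that $Z_j$ are linear maps with $\|Z_j\|\ll a_j+b_j$. Then
\[
m(n)\sum_{j\le n}Z_jy_{n-j}\to\sum_jZ_jy .
\]
Indeed, dominated convergence handles $j<(1-\delta)n$, and \eqref{eq-K} handles the other terms. This includes $j=n$, since the term $k=1$ of \eqref{eq-K} gives $m(n)(a_n+b_n)\to0$.

By Proposition~\ref{prop-SRT}, $m(n)T_n\to D_\beta P$. Apply the observation twice in \eqref{eq-dec}, first with $B_k$ and then with $A_i$. Since $m(n)c_n\to0$, we obtain the stated limit.

\emph{Necessity.} Take $v=w=\omega$, so that $A_i1=a_i$, $\int B_k\,d\mu_0=b_k$ and $C_n=c_n$. Put $x_{i,k}(n)=m(n)A_iT_{n-i-k}B_k\ge0$, with $x_{i,k}(n)=0$ if $i+k>n$. By assumption,
\[
m(n)c_n+\sum_{i,k}x_{i,k}(n)\to D_\beta\sum_{i,k}a_ib_k .
\]
Lemma~\ref{lem-MT} and Fatou's lemma give $\liminf_nx_{i,k}(n)\ge D_\beta a_ib_k$ for each $i,k$. Therefore
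\begin{equation}\label{eq-far}
x_{0,0}(n)\to D_\beta,\qquad m(n)c_n+\sum_{i\ge n/2}\big(x_{i,0}(n)+x_{0,i}(n)\big)\to0 .
\end{equation}
The first limit is (ii) of Proposition~\ref{prop-SRT}. So \eqref{eq-CD} holds, and $m(k)T_k\to D_\beta P$ in norm. Since $\|A_j\|\le a_j$ and $\|B_j\|\ll b_j$, there is $k_0$ such that
\[
x_{n-k,0}(n)+x_{0,n-k}(n)\ge\frac{D_\beta\,m(n)}{2\,m(k)}\,(a_{n-k}+b_{n-k})\qquad(k_0\le k\le n).
\]
With \eqref{eq-far}, this controls the terms $k\ge k_0$ in \eqref{eq-K}. The finitely many other terms tend to $0$, because $m(n)(a_n+b_n)=x_{n,0}(n)+x_{0,n}(n)\to0$.

\emph{First returns.} By \eqref{eq-first}, $b$ and $c$ contribute $o(1)$ to \eqref{eq-K}. Since $1/m(k)\le k/m(k)^2$, the contribution of $a$ is at most
\[
\sum_{i\ge1}(1+i)^{-1-\eps}\,m(n+i)\sum_{1\le k\le\delta(n+i)}\frac{k\,p_{n+i-k}}{m(k)^2}.
\]
So \eqref{eq-CD} implies \eqref{eq-K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exp}]
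By Lemma~\ref{lem-E}(c) and \eqref{eq-ploc}, $E_n(a+b)\ll n^{-\gamma}$ and $E_n(p)\ll n^{-\gamma_0}$. Now apply Theorem~\ref{thm-comp} and Proposition~\ref{prop-exp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-fin}]
By \eqref{eq-dec}, \eqref{eq-G} and Lemma~\ref{lem-id}, the error is $C_n$ plus the $n$-th coefficient of
\[
G(1)\big(V(I-SW)\big)-S^G(W).
\]
By \eqref{eq-abc}, (P3) and Lemma~\ref{lem-Gou}, both $C_n$ and the coefficients of $S^G$, $S$, $W$ and $1/t$ are $O(n^{-\beta})$. Convolution preserves this bound because $\beta>1$.
\end{proof}

\section{Proof of the comparison estimate (Proposition~\ref{prop-comp})}\label{sec-comp}

Assume (RV) and fix $n$. In this section $z=e^{-1/n+i\xi}$, and power series are regarded as functions of $\xi$ on the circle $[-\pi,\pi]$. Note that $|1-z|\asymp\max(1/n,|\xi|)$.

\subsection{Local bounds on Fourier coefficients}

For a Banach space valued function $h=\sum_{l\in\Z}h_le^{il\xi}$, put
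\[
|h|_1=\sum_l\|h_l\|,\qquad[h]=\sup_l\,(l/n)^2\|h_l\| .
\]
For a subset $J$ of the circle, we write
\[
g\preceq(x,y)\quad\text{on }J
\]
if $g$ agrees on $J$ with some $h$ satisfying $|h|_1\ll x$ and $[h]\ll y$. We call $h$ a \emph{representative} of $g$. The symbol $\lambda(x,y)$ stands for $(\lambda x,\lambda y)$. We use three rules.
\begin{itemize}
\item[(R1)] If $g\preceq(x,y)$ and $g'\preceq(x',y')$, then $gg'\preceq(xx',xy'+x'y)$ for any bounded bilinear product. This follows from $(l+l')^2\le2l^2+2l'^2$.
\item[(R2)] If $|h|_1\le1/2$, then $(I-h)^{-1}\preceq(1,[h])$. Indeed $[h^k]\le k^3[h]\,|h|_1^{k-1}$, because among $k$ integers with sum $l$, one has modulus at least $|l|/k$.
\item[(R3)] Let $K\ge1$. Suppose that $h$ is $C^2$ and supported in a set of measure $O(1/K)$, with $h\ll x$ and $h''\ll xK^2$. Then $h_l\ll xK^{-1}(1+|l|/K)^{-2}$, so $h\preceq x(1,K/n^2)$.
\end{itemize}

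Fix a smooth function $\chi$ equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. For $K\ge1$ put $\chi_K(\xi)=\chi(K\xi)$. Its Fourier coefficients are $K^{-1}\hat\chi(l/K)$, where $\hat\chi$ is a Schwartz function. By (R3),
\begin{equation}\label{eq-bump}
\chi_K\preceq(1,K/n^2),\qquad\text{and}\qquad(1-z)\chi_{K/2}\preceq K^{-1}(1,K/n^2)\ \text{ if }2\le K\le n .
\end{equation}
Let $U_L=\{|\xi|\ge1/L\}$ for $1\le L<n$, and let $U_n$ be the whole circle.

\begin{lemma}\label{lem-loc}
Let $g=\sum_{j\ge0}g_jz^j$ with $\|g_j\|\le q_j$ summable. For $L\in\N$ put $y_q(L)=Lm_q(L)/n^2+\Omega_n(q;L)$. Then, with absolute constants:
\begin{itemize}
\item[(a)] $g-g|_{\xi=\xi_0}\preceq L^{-1}\big(m_q(L),y_q(L)\big)$ on $\{|\xi-\xi_0|\le1/L\}$, for every $\xi_0$;
\item[(b)] $S^g\preceq\big(m_q(L),y_q(L)\big)$ on $U_L$, if $L\le n$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\langle l\rangle=1+|l|/L$ and
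\[
\Xi_l=\frac{m_q(L)}L\langle l\rangle^{-4}+\sum_{j>L}q_je^{-j/n}\langle l-j\rangle^{-4}.
\]
Since $\sum_{j>L}q_j\le m_q(L)/L$, we have $\sum_l\Xi_l\ll m_q(L)$. For $j>L$ we have $|l|\le j\langle l-j\rangle$. Hence
\[
(l/n)^2\,\Xi_l\ll\frac{Lm_q(L)}{n^2}+\sum_j\min(1,j/n)^2q_j\langle l-j\rangle^{-2}\ll y_q(L),
\]
where the last sum is split into intervals of length $L$.

(a) Take $h=\chi_L(\xi-\xi_0)(g-g|_{\xi=\xi_0})$. Then
\[
\|h_l\|\le\frac1L\sum_jq_je^{-j/n}\Big|\hat\chi\Big(\frac{l-j}L\Big)-\hat\chi\Big(\frac lL\Big)\Big| .
\]
The difference is $O((j/L)\langle l\rangle^{-4})$ for $j\le L$, and $O(\langle l\rangle^{-4}+\langle l-j\rangle^{-4})$ for $j>L$. So $\|h_l\|\ll\Xi_l/L$.

(b) Put $\zeta_L=(1-\chi_{2L})/(1-z)$ for $L<n$, and $\zeta_n=1/(1-z)$. We claim that the $l$-th Fourier coefficient of $\zeta_L$ is $O(\langle l\rangle^{-4})$. This is clear for $L=n$. For $L<n$ the coefficient is $O(1)$, because $1/(1-z)$ has bounded coefficients and $|\chi_{2L}|_1\ll1$. It is also $O(L^4/l^4)$, because the fourth derivative of $\zeta_L$ is $O(|\xi|^{-5})$ and vanishes for $|\xi|<1/(2L)$.

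On $U_L$, the function $S^g$ agrees with
\begin{equation}\label{eq-rep}
\sum_{l=0}^{L-1}z^l\sum_{l<j\le L}g_j\ +\ \zeta_L\sum_{j>L}g_j(1-z^j).
\end{equation}
The first term has $|\cdot|_1\le m_q(L)$ and $[\,\cdot\,]\le Lm_q(L)/n^2$. The coefficients of the second term are $O(\Xi_l)$.
\end{proof}

Put
\[
\eta_L=\frac{y_p(L)}{m(L)}=\frac L{n^2}+\frac{\Omega_n(p;L)}{m(L)} .
\]
By (P3) and Lemma~\ref{lem-loc}(b), $S\preceq m(L)(1,\eta_L)$ on $U_L$.

\subsection{A Wiener lemma at each scale}

\begin{lemma}\label{lem-wiener}
Let $g=I-R(z)$ or $g=1-p(z)$. Let $L\in\N$ and $J\subset\{|\xi|\le C_1/L\}$, and suppose that $\|g^{-1}\|\le C_1L/m(L)$ on $J$. Then $g^{-1}\preceq\frac L{m(L)}(1,\eta_L)$ on $J$. The constants depend on $C_1$ but not on $L$ or $J$.
\end{lemma}

\begin{proof}
Let $\Lambda\in\N$ and $\xi_0\in J$. By Lemma~\ref{lem-loc}(a), on $\{|\xi-\xi_0|\le1/(\Lambda L)\}$ we can write $g=g|_{\xi=\xi_0}(I-h)$ with
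\[
|h|_1\ll\frac{m(\Lambda L)}{\Lambda\,m(L)},\qquad[h]\ll\frac{y_p(\Lambda L)}{\Lambda\,m(L)}\le\Lambda\eta_L .
\]
By Potter's bounds \cite{BGT}, the first quantity is $O(\Lambda^{-\beta/2})$ uniformly in $L$. Fix $\Lambda$ so that $|h|_1\le1/2$. Then (R2) gives the claim on this arc.

Now cover $J$ by $O(1)$ arcs $\{|\xi-\xi_i|\le1/(2\Lambda L)\}$ with $\xi_i\in J$. The functions
\[
\chi_{2\Lambda L}(\xi-\xi_i)\prod_{i'<i}\big(1-\chi_{2\Lambda L}(\xi-\xi_{i'})\big)
\]
sum to $1$ on $J$ and are $\preceq(1,L/n^2)$. The $i$-th one is supported in $\{|\xi-\xi_i|\le1/(\Lambda L)\}$. Multiply the local representatives by these functions, add, and use (R1).
\end{proof}

\begin{lemma}\label{lem-block}
There are $\delta\in(0,1)$ and $K_*\ge2$ with the following property. Let $K_*\le K\le L\le n$ be integers with $m(L)\le(1+\delta)m(K)$. Then, uniformly in $K$ and $L$,
\begin{equation}\label{eq-block}
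1/t,\ W\ \preceq\ m(L)^{-1}(1,\eta_L)
\end{equation}
on $J=U_L\cap\{|\xi|\le2/K\}$. Moreover, for fixed $L$ and all $n>L$, \eqref{eq-block} holds on all of $U_L$, with constants depending on $L$.
\end{lemma}

\begin{proof}
\emph{The function $1/t$ when $\beta<1$.} Take $\delta=1/2$. Since $m$ has positive index, $L\ll K$. For $\xi\in J$, the number $K'=1/\max(1/n,|\xi|)$ lies in $[K/2,L]$. If $K'/2<j\le K'$, then $j|\xi|\le1$, and one of $j/n$ and $j|\xi|$ exceeds $1/2$. So $\mathrm{Re}(1-z^j)\ge1-\cos\frac12$. Hence, for $K_*$ large,
\[
|1-p(z)|\ge\sum_jp_j\,\mathrm{Re}(1-z^j)\gg\mu_0(K'/2<\varphi\le K')\gg m(L)/L .
\]
Lemma~\ref{lem-wiener} gives $u\preceq\frac L{m(L)}(1,\eta_L)$ on $J$. Multiply by $1-z$ and use \eqref{eq-bump}.

\emph{The function $1/t$ when $\beta=1$.} Let $h$ be the representative \eqref{eq-rep} of $t=S^p$. Up to a term with $|\cdot|_1\ll Lt_L$, the function $h-m(K)$ equals
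\[
\sum_{l<K}t_l(z^l-1)+\sum_{K\le l<L}t_lz^l .
\]
By \eqref{eq-bump}, $|\chi_{K/2}(z^l-1)|_1\ll l/K$. So $h'=\chi_{K/2}\,(h-m(K))/m(K)$ satisfies
\[
|h'|_1\ll\frac1{Km(K)}\sum_{l<K}lt_l+\delta+\frac{Lt_L}{m(L)},\qquad[h']\ll\eta_L .
\]
Since $lt_l=o(m(l))$, we have $|h'|_1\le1/2$ for $\delta$ small and $K_*$ large. On $J$ we have $t=m(K)(1+h')$, so (R2) applies.

\emph{The function $W$.} We now know that $V\preceq(1,\eta_L)$ on $J$. Hence $(1-z)VS\preceq\frac{m(L)}K(1,\eta_L)$. Enlarging $K_*$ does not increase the implied constants, and $m(L)/K\le2m(K)/K\to0$. So for $K_*$ large, (R2) gives $(I+(1-z)VS)^{-1}\preceq(1,\eta_L)$. The second identity of Lemma~\ref{lem-id} then gives \eqref{eq-block} for $W$, because $1/K\ll1/m(L)$.

\emph{Fixed $L$.} By (P2), aperiodicity and compactness, $T$ and $u$ are bounded on $U_L$, uniformly in $n>L$. Lemma~\ref{lem-wiener} at scale $1$ gives $T,u\preceq(1,\eta_1)$ there. Multiply by $1-z\preceq(1,n^{-2})$ and use $\eta_1\le m(L)\eta_L$.
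\end{proof}

\subsection{Summing over the scales}\label{sub-sum}

Fix an integer $K_0\ge K_*$ with $\delta m(K_0)\ge2$. Let $K_{i+1}$ be the largest integer with $m(K_{i+1})\le(1+\delta)m(K_i)$. The increments of $m$ are at most $1$, so $m(K_{i+1})\ge(1+\delta/2)m(K_i)$. It follows that $K_{i+1}\ge(1+\delta/2)K_i$.

Proposition~\ref{prop-comp} is trivial for $n\le K_0$. For $n>K_0$, define $i^*$ by $K_{i^*-1}<n\le K_{i^*}$. Put
\[
L_i=\min(K_i,n),\qquad J_0=U_{L_0},\qquad J_i=U_{L_i}\cap\{|\xi|\le2/K_{i-1}\}\quad(1\le i\le i^*).
\]
Then \eqref{eq-block} holds on each $J_i$ with $L=L_i$. The functions
\[
\psi_0=1-\chi_{K_0},\qquad\psi_i=\chi_{K_{i-1}}-\chi_{K_i}\quad(0<i<i^*),\qquad\psi_{i^*}=\chi_{K_{i^*-1}}
\]
sum to $1$. Each $\psi_i$ vanishes outside $J_i$ and is $\preceq(1,L_i/n^2)$.

The $n$-th Taylor coefficient of a power series $g$ satisfies $\|g_n\|\le e[g]\le e\sum_i[\psi_ig]$. So by (R1),
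\begin{equation}\label{eq-glue}
g\preceq(x_i,y_i)\text{ on each }J_i\quad\Longrightarrow\quad\|g_n\|\ll\sum_{i\le i^*}\big(y_i+x_iL_i/n^2\big).
\end{equation}
By \eqref{eq-weights}, $1/m(L_i)\ll\sum_{K_i\le k<K_{i+1}}t_k/m(k)^2$. Also $\Omega_n(q;k)$ increases with $k$, and $\sum_{i\le i^*}L_i\ll n$. Therefore
\begin{equation}\label{eq-sum}
\sum_{i\le i^*}\Big(\frac{L_i}{n^2}+\frac{\Omega_n(q;L_i)}{m(L_i)}\Big)\ll E_n(q),\qquad\text{and in particular}\quad\sum_{i\le i^*}\eta_{L_i}\ll E_n(p).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop-comp}]
Work on $J_i$, with $L=L_i$. By Lemma~\ref{lem-id}, \eqref{eq-block} and (R1),
\[
T-uP=V(I-SW)\preceq(1,\eta_L).
\]
The expression in (b) is the $n$-th coefficient of $(G(z)-G(1))(T(z))=-S^G(W)$. By Lemma~\ref{lem-loc}(b), \eqref{eq-block} and (R1),
\[
S^G(W)\preceq\big(M,\ M\eta_L+\Omega_n(q;L)/m(L)\big).
\]
Both parts now follow from \eqref{eq-glue} and \eqref{eq-sum}.
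\end{proof}

\section{Proofs of Propositions~\ref{prop-SRT} and~\ref{prop-exp}}\label{sec-rest}

\subsection{The strong renewal theorem for operators}

\begin{proof}[Proof of Proposition~\ref{prop-SRT}]
Let $\beta>1/2$. Then (i) and (ii) hold by Lemma~\ref{lem-MT}. The sequence $k/m(k)^2$ has positive index $2\beta-1$, and $\sum_{k\le n/2}p_{n-k}\ll t_n$. So the $\limsup$ in \eqref{eq-CD} is $O(\delta^{2\beta-1})$, and (iii) holds.

Now let $\beta\le1/2$, and put $u_n^*=\int T_n1\,d\mu_0$. We claim that
\begin{equation}\label{eq-claim}
\text{if }\ m(n)u_n^*\to D_\beta\ \text{ or }\ m(n)u_n\to D_\beta,\quad\text{then }\ m(n)E_n(p)\to0 .
\end{equation}
Given this, Proposition~\ref{prop-comp}(a) shows that (i), (ii) and $m(n)u_n\to D_\beta$ are equivalent, and Lemma~\ref{lem-CD} finishes the proof. We prove \eqref{eq-claim} for $u_n^*$. The proof for $u_n$ is the same, with $T_n,R_n$ replaced by $u_n,p_n$.

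\emph{Step 1: intervals of fixed length.} For $n>l$, the renewal equation and positivity give
\[
u_n^*\ge p_n+\sum_{j=1}^l\int_{\{\varphi=j\}}T_{n-j}1\,d\mu_0 .
\]
By Lemma~\ref{lem-MT} and Fatou's lemma, $\limsup m(n)p_n\le D_\beta t_l$ for every $l$. So $m(n)p_n\to0$. Since $j^2/m(j)$ increases to infinity, it follows that $m(n)\Omega_n(p;k)\to0$ for each fixed $k$.

\emph{Step 2: a uniform bound.} For real $x\uparrow1$ we have $\|S(x)\|\ll t(x)$ and $(1-x)t(x)\to0$. So $V(x)$ is bounded. Lemma~\ref{lem-id} gives first $\|W(x)\|\ll1/t(x)$, and then $T(x)=u(x)P+O(1)$. Take $x=e^{-1/k}$, so that $u(x)\ge k/m(k)$. By (P3), for $k$ large and all $j$,
\[
\int T(x)R_jT(x)1\,d\mu_0=p_j\big(u(x)^2+O(u(x))\big)\ge\frac{k^2p_j}{2m(k)^2}.
\]
The identity $T'=TR'T$ reads $NT_N=\sum_{i+j+i'=N}jT_iR_jT_{i'}$, and all terms are positive operators. Hence, for $l\ge1$,
\[
\frac{k^2}{2m(k)^2}\sum_{j=l}^{l+k-1}jp_j\le e\sum_{N\ge l}x^{N-l}Nu_N^*\ll\sum_{N\ge l}x^{N-l}\frac N{m(N)}\ll\frac{k\,(l+k)}{m(l+k)}.
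\]
By enlarging the interval, the resulting bound on $\sum jp_j$ extends to small $k$. For $j\ge l$ we have $\min(1,j/n)^2\le j/\max(l,n)$. Therefore
\[
\Omega_n(p;k)\ll\frac{m(k)^2}{k\,m(n)}\qquad(1\le k\le n).
\]

So for $k\le n$, the $k$-th term of $m(n)E_n(p)$ is $O(t_k/k)$, which is summable. Each term tends to $0$ by Step 1. The rest of $m(n)E_n(p)$ is $O(m(n)/n)=o(1)$ by Lemma~\ref{lem-E}(a). Dominated convergence gives \eqref{eq-claim}.
\end{proof}

\subsection{Expansion of the scalar renewal sequence}

\begin{proof}[Proof of Proposition~\ref{prop-exp}]
By \eqref{eq-ploc} and Lemma~\ref{lem-E}(c),
\begin{equation}\label{eq-eta}
E_n(p)\ll n^{-\gamma_0},\qquad\eta_L\ll n^{-1}+L^{\beta-1}n^{-\gamma_0}\quad(L\le n).
\end{equation}
By Proposition~\ref{prop-comp}(a), it suffices to treat $u_n$.

Let $c'=c\,\Gamma(1-\beta)$, $\tilde t(z)=c'(1-z)^{\beta-1}$ and $H=t-\tilde t$. The coefficients $\tilde t_j=cj^{-\beta}+O(j^{-\beta-1})$ are decreasing, and $H_j\ll j^{-2\beta}$. For $\beta>1/2$ we have $H(1)=c_H$. Let $\nu$ be the least integer with $\nu(1-\beta)>\beta$. Then
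\begin{equation}\label{eq-geom}
u=\sum_{j=0}^{\nu-1}\frac{(-H)^j}{c'^{\,j+1}}\,(1-z)^{j(1-\beta)-\beta}+\mathcal R,\qquad\mathcal R=u\,(-H/\tilde t\,)^\nu .
\end{equation}

\emph{The main terms.} The term $j=0$ has $n$-th coefficient $d_0n^{\beta-1}+O(n^{\beta-2})$. Terms with $j\ge1$ occur only for $\beta\ge1/2$, and then $\sigma:=\beta-j(1-\beta)\in[0,2\beta-1]$. The coefficients $g_l$ of $H^j$ are $O(l^{-2\beta})$; for $\beta=1/2$ only $j=1$ occurs. If $\sigma=0$, the term therefore contributes $O(1/n)$.

If $\sigma>0$, let $e_l=l^{\sigma-1}/\Gamma(\sigma)+O(l^{\sigma-2})$ be the coefficients of $(1-z)^{-\sigma}$. Splitting at $l=n/2$,
\[
\sum_{l\le n}g_le_{n-l}-c_H^je_n\ll\sum_{1\le l\le n/2}l^{1-2\beta}n^{\sigma-2}+n^{\sigma-2\beta}\ll n^{\sigma-2\beta}\le\frac1n .
\]
So the sum in \eqref{eq-geom} has $n$-th coefficient $\widetilde u_n+O(1/n)$.

\emph{The remainder.} We use the sets $J_i$ of Subsection~\ref{sub-sum} and write $L=L_i$. On $J_i$ we have $|1-z|\asymp1/L$. A smooth cut-off and (R3) give $(1-z)^\lambda\preceq L^{-\lambda}(1,L/n^2)$ on $J_i$, for each real $\lambda$. With \eqref{eq-block}, this gives $u\preceq L^\beta(1,\eta_L)$. So if $H\preceq(x_L,y_L)$ on $J_i$, then (R1) and \eqref{eq-glue} give
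\begin{equation}\label{eq-rem}
\mathcal R_n\ll\sum_{L\in\{L_0,\dots,L_{i^*}\}}L^{\beta-\nu(1-\beta)}\,x_L^{\nu-1}\,(y_L+x_L\eta_L).
\end{equation}
The exponent of $L$ is negative, and the $L_i$ with $i<i^*$ grow geometrically. Note also that $[H]\ll n^{-2\beta}$.

If $\beta>1/2$, take $(x_L,y_L)=(1,1/n)$. Then \eqref{eq-eta} and \eqref{eq-rem} give $\mathcal R_n\ll1/n$.

For $\beta\le1/2$, represent $H$ by $H^{(L)}=(1-z)\zeta_LH$. This equals $(1-\chi_{2L})H$ or $H$, so
\[
|H^{(L)}|_1\ll|H|_1,\qquad[H^{(L)}]\ll n^{-2\beta}+|H|_1L/n^2 .
\]
Since $t_j$ and $\tilde t_j$ are monotone, $|(1-z)\sum_{j\ge N}H_jz^j|_1\ll N^{-\beta}$. As $|\zeta_L|_1\ll L$, we also have
\[
|H^{(L)}|_1\ll\sum_{j<N}|H_j|+LN^{-\beta}\qquad\text{for every }N\ge1 .
\]

If $\beta=1/2$, then $\nu=2$. The choice $N=L^2$ allows $x_L=\log(2L)$ and $y_L=1/n+Ln^{-2}\log n$. Again \eqref{eq-eta} and \eqref{eq-rem} give $\mathcal R_n\ll1/n$.

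If $\beta<1/2$, then $\nu=1$. The choice $N=L$ allows $x_L=\min(L^{1-\beta},n^{1-2\beta})$ and $y_L=n^{-2\beta}$. By \eqref{eq-eta}, $x_L\eta_L\ll n^{-2\beta}$. So $\mathcal R_n\ll n^{-2\beta}$.

Finally, let $\beta<1/2$ and assume (H0) c). Then $r_j\to0$, so $r(z)=S^g(z)$ with $g_j=r_{j-1}-r_j\ll j^{-2\beta-1}$. Lemma~\ref{lem-loc}(b) gives $r(z)\preceq(L^{1-2\beta},Ln^{-2\beta-1})$ on $U_L$. The coefficients of $H-r$ are $O(j^{-\min(\beta',1+\beta)})$, so $H-r\preceq(1,1/n)$. By \eqref{eq-rem}, \eqref{eq-sum} and \eqref{eq-eta},
\[
\mathcal R_n\ll\sum_L\big(L^{2\beta-1}n^{-1}+L^{2\beta}n^{-2\beta-1}+\eta_L\big)\ll1/n. \qedhere
\]
\end{proof}

\section{Non-Markov interval maps with an indifferent fixed point}\label{sec-AFN}

For $\beta,\kappa\in(0,1]$, consider the maps of \cite[Section 9]{BT},
\[
f(x)=x(1+\kappa x^{1/\beta})\bmod1,
\]
with values taken in $(0,1]$. Let $Y=(x_0,1]$ be the domain of the right branch, and let $g=f^\tau$ be the first return map to $Y$. Let $\sigma_1,\sigma_2,\dots$ be the successive return times of the point $1$, and put $s_k=\sigma_1+\dots+\sigma_k$, $s_0=0$.

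We use the inducing scheme of \cite[Section 9.2]{BT}. Let $Z_k$ be the interval of points whose first $k$ return times are $\sigma_1,\dots,\sigma_k$. The partition $\alpha$ consists of the sets
\[
Y_{k,j}=\{y\in Z_k:\tau(g^ky)=j\},\qquad k\ge0,\quad j>\sigma_{k+1}.
\]
On $Y_{k,j}$ we have $\rho=k+1$ and $\varphi=s_k+j$.

We recall the standard properties of this scheme. The map $g$ satisfies $g'\ge\lambda$ for some $\lambda>1$, and $g'\gg j^{1+\beta}$ on $\{\tau=j\}$. Its iterates satisfy Adler's distortion bound uniformly. The map $F$ is Gibbs--Markov, and $\mu_0$ has a positive Lipschitz density. The preimages $x_j$ of $x_0$ under the left branch satisfy
\[
x_j=c^*j^{-\beta}\big(1+O(j^{-1}\log j)\big),\qquad x_{j-1}-x_j\ll j^{-1-\beta}.
\]

\begin{thm}\label{thm-AFN}
For all $\beta,\kappa\in(0,1]$, we have $t_n\sim cn^{-\beta}$ for some $c>0$, the mixing statement of Theorem~\ref{thm-mix} holds, and $\Err_n\ll1/n$. If $\beta<1$ and $\log\sigma_k=o(k)$, then the expansion of Theorem~\ref{thm-exp} holds with error $O(1/n)$.
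\end{thm}

The condition on $\sigma_k$ holds, for instance, when the orbit of $1$ stays away from $0$.

\begin{proof}
The map $f^{s_k+1}$ sends $Z_k$ increasingly onto an interval $(0,z_k]$. Let $\Phi_k(x)$ be the $\mu_0$-measure of the preimage of $(0,x]$ in $Z_k$. By the distortion bound, $\Phi_k'$ is positive and Lipschitz, with norm $O(\delta_k)$, where $\delta_k=\sup_{Z_k}1/(g^k)'$. Since $\max_{i\le k}\sigma_i\ge s_k/k$, we have $\delta_k\ll\lambda^{-k}(k/s_k)^{1+\beta}$ for $k\ge1$. Hence
\begin{equation}\label{eq-delta}
\sum_k(k+1)(1+s_k)^{1+\beta}\delta_k<\infty,\qquad\mu_0(Y_{k,j})\ll\delta_kj^{-1-\beta}.
\end{equation}

\emph{The tail and (H1).} Splitting according to the value $k+1$ of $\rho$ gives
\begin{equation}\label{eq-tail}
t_n=\sum_{k\ge0}\Phi_k\big(x_{\max(n-s_k,\sigma_{k+1})-1}\big).
\end{equation}
The $k$-th term is $O(\delta_k(1+s_k)^\beta n^{-\beta})$, and it is asymptotic to $\Phi_k'(0)c^*n^{-\beta}$. By \eqref{eq-delta} and dominated convergence, $t_n\sim cn^{-\beta}$ and (H1) holds. The other assumptions of Section~\ref{sec-frame} are clear from the construction.

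\emph{The local bound.} For $n\ge1$,
\[
p_n+a_n+b_n+c_n=\int_Y\sum_{0\le i\le\varphi-n}\omega\circ f^i\ \omega\circ f^{i+n}\,d\mu_0 .
\]
The integrand is $O(\rho)$. So by \eqref{eq-delta}, the sets $Y_{k,j}$ with $s_k>n/2$ contribute $O(n^{-1-\beta})$.

Now fix $k$ with $s_k\le n/2$. Only $j\ge n/2$ contributes. On $Y_{k,j}$ we have $\omega\circ f^i=(1+s_k+j-i)^{-1-\eps}$ for $s_k<i\le\varphi$. There are two ranges of $i$.
\begin{itemize}
\item For $i\le s_k$, the values $\omega\circ f^i$ do not depend on $j$, and their sum is $O(k+1)$. Summing first over $j$, these terms give $O((k+1)\delta_kn^{-1-\beta})$.
\item For $i>s_k$, we have $\omega\circ f^i\le n^{-1-\eps}$. Summing first over $i$, these terms give $O(\delta_kn^{-1-\eps-\beta})$.
\end{itemize}
Hence $p_n+a_n+b_n+c_n\ll n^{-1-\beta}$. This gives \eqref{eq-CD}, \eqref{eq-K} and the hypotheses of Theorem~\ref{thm-comp}(b). For $\beta<1$ it also gives (H1)$_1$.

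\emph{Condition (H0) c).} Let $\beta<1$ and $\log\sigma_k=o(k)$. Extend each $\Phi_k'$ by a constant beyond $z_k$. Then $\Phi=\sum_k\Phi_k$ has a Lipschitz derivative. The sum of $\delta_k$ over all $k$ with $s_{k+1}>n/2$ is $O(n^{-2})$. For the other $k$, the argument of $\Phi_k$ in \eqref{eq-tail} is $c^*n^{-\beta}+O((s_k+\log n)n^{-1-\beta})$. Therefore
\[
t_n=\Phi(c^*n^{-\beta})+O(n^{-1-\beta}\log n).
\]
This is (H0) c), with $c=\Phi'(0)c^*$ and $r_n=\Phi(c^*n^{-\beta})-cn^{-\beta}$.
\end{proof}

\begin{remark}
We have not used \cite[Lemma 9.1]{BT}, which asserts a second order tail estimate for every $\kappa$. The $k$-th term of \eqref{eq-tail} takes its asymptotic form only once $n\ge s_{k+1}$, and we could not obtain a rate without restricting the growth of $\sigma_k$. The comparison with $u_n$ needs no such restriction.
\end{remark}

\appendix
\section{Sharpness of the error terms}

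The observables below have norm $1$ and depend on $n$. By the uniform boundedness principle, any prescribed faster rate also fails for some fixed pair $v,w$.

\paragraph{The rate $1/n$.}
Take any first return system satisfying (H0) b). Let $w=1_Y$ and $v=1_{\{\varphi>n\}}$. Then $\Cor_n(v,w)=0$, while $\widetilde u_n\int v\int w=\widetilde u_nt_n\asymp1/n$. If (H0) c) holds, the same is true with $u_n$ in place of $\widetilde u_n$.

\paragraph{The rate $n^{-2\beta}$.}
For a first return system, let $w=1_Y$ and $v=1_{\{\varphi=n\}}$. Then $\Cor_n(v,w)=p_n$, while $\widetilde u_n\int v\int w=o(p_n)$. Start from $t_n=(1+n)^{-\beta}$, and for each $k\ge1$ move the mass of $(2^k,2^k+2^{k(1-\beta)}]$ to the point $2^k$. The tower over the resulting Bernoulli shift satisfies (H0) b), and $p_n\gg n^{-2\beta}$ for $n=2^k$.

\paragraph{The rates $n^{-\beta}$ and $M_nt_n$.}
Let $t_n=(1+n)^{-\beta}$ with $\beta>0$, and let $0\le\lambda<\min(1,\beta)$. For $N\in\{1,4,16,\dots\}$ put
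\[
I_N=[N,N+N^\lambda),\qquad I_N'=I_N+N .
\]
We define a Markov chain with states $(N,j)$, $1\le j<4N$, and further states $(*,j)$. For $j\in[N,4N)$, define the entry state $e_j=(N,j)$ if $j\in I_N\cup I_N'$, and $e_j=(*,j)$ otherwise. The transitions are as follows:
\begin{itemize}
\item from $(N,j)$ with $j\ge2$, the chain moves to $(N,j-1)$;
\item from $(*,j)$ with $j\in[N,4N)$ and $j\ge2$, it moves to $(N,j-1)$;
\item from a state with second coordinate $1$, it jumps to $e_j$ with probability $p_j$.
\end{itemize}
Let $f$ be the shift on paths. Let $Y$ be the set of paths that start at an entry state, and put $\varphi=j$ on paths that start at $e_j$.

Then $F$ is a Bernoulli shift and $\rho\ll\varphi^\lambda$. So the assumptions of Section~\ref{sec-frame} hold, and $M_n\ll n^\lambda$. Let $v$ and $w$ be the indicators of the paths starting in $\{N\}\times I_N'$ and $\{N\}\times I_N$ respectively. Both are supported in $Y$. Every path with $\varphi\in[3N,4N)$ visits all of these states, so
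\[
\int v\,d\mu_X\asymp\int w\,d\mu_X\asymp N^{\lambda-\beta}.
\]
Moreover $\Cor_N(v,w)=\int v\,d\mu_X$, while the main term is $o(N^{\lambda-\beta})$. Hence
\[
\Err_N\gg N^{\lambda-\beta}\gg M_Nt_N .
\]
For $\beta<1$ the same lower bound holds with $\widetilde u_N$ in place of $u_N$.

For $\lambda=0$, condition (H1) holds. So the rate $n^{-\beta}$ is optimal for every $\beta>0$. For $\beta<1$ and $\max(0,2\beta-1)<\lambda<\beta$,
\[
m(N)\Cor_N(1_Y,1_Y)\gg N^{1+\lambda-2\beta}\to\infty .
\]
Thus mixing fails, although $\mu_X(Y)<\infty$ and $t_n=(1+n)^{-\beta}$.

\end{document}
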